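\documentclass[12pt]{amsart}
\usepackage{amssymb}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Corollary}[Theorem]{Corollary}
\numberwithin{equation}{section}
\def\C{\mathbb C}
\def\R{\mathbb R}
\def\eps{\varepsilon}
\def\gm{\gamma}
\def\Gm{\Gamma}
\def\bd{\partial}
\def\sm{\setminus}
\def\sbs{\subset}
\def\ovr{\overline}
\def\re{\operatorname{Re}}
\def\im{\operatorname{Im}}

\begin{document}
\title{Entire homoclinic orbits of holomorphic vector fields}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{34M05, 37C29, 32E10, 32M17}
\keywords{Homoclinic orbits, complex time, holomorphic vector fields}

\begin{abstract}
We answer a question of Fiedler: an entire vector field on $\C^4$,
real on $\R^4$, can have a homoclinic orbit to a hyperbolic
equilibrium that is an entire function of time. The stable and the
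unstable eigenvalues can be arbitrary non-real pairs. They can also
be real and resonant.

Four is the least possible dimension, and such an orbit is never
bounded on two opposite half-planes.
\end{abstract}
\maketitle

\section{Introduction}

Let $f$ be an entire vector field on $\C^N$ that is real on $\R^N$,
and let $\Gm(t)$ be a real orbit homoclinic to a hyperbolic
equilibrium. Then $\Gm$ extends holomorphically to a strip about the
real axis. Fiedler and Scheurle \cite{FS} showed that if the strip
contains $\{|\im t|\le\eta\}$, then a discretization with step $\eps$
splits a nondegenerate orbit by at most $C_\eta e^{-\eta/\eps}$. For
an entire $\Gm$ every $\eta$ would be allowed. In the plane there are
no entire homoclinic orbits (see \cite{U,FS}). Fiedler \cite{F} proved
that there are none in any dimension if the stable and the unstable
eigenvalues are real, semisimple and separately nonresonant, and
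Fiedler and Stuke \cite{FSt} obtained related results for parabolic
equations. The cases of complex and of resonant eigenvalues were left
open in \cite{F}, where a reward of 1,000 euros is offered for
deciding whether an entire homoclinic orbit exists. We know of no
earlier answer in either case.

We show that such orbits exist in both cases, in every dimension
$N\ge4$. The linear part at the equilibrium can be prescribed (Theorem
\ref{T:main}). For example, its eigenvalues can be $\pm1\pm i$, or
$\pm1,\pm2$. In a higher dimension the orbit can also be made
nondegenerate (Theorem \ref{T:nd}). The reward is worded for an
explicit example, whereas ours is an existence proof. The field comes
from approximation and extension theorems, and we have no closed
formula for it.

In Section \ref{S:obs} we check that $N\ge4$ is necessary, and that an
entire homoclinic orbit must be unbounded on a half-plane.

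The proof has a parallel in a dichotomy found by Kim, Poletsky and Schmalz
\cite{KPS} in their work on Forelli's theorem. If a diagonal linear
field has positive ratios of eigenvalues, then its integral curves
stay near the origin for a half-plane of complex times, and the
Phragm\'en--Lindel\"of principle makes functions on them rigid. If a
ratio is not real, only a smaller sector is available, and the room
left over is used in \cite[Section 7]{KPS} to build a counterexample.
Our construction joins two orbits. An orbit of a focus or of a
resonant node escapes along vertical lines, so it has an embedded
tubular neighborhood. In Section \ref{S:glue} we glue an incoming tube
to an outgoing one along a vertical line, and a harmonic function
violating the Phragm\'en--Lindel\"of principle makes the result a
Stein manifold. Sections \ref{S:real} and \ref{S:fb} carry the vector
field to $\C^4$. There we adapt Bishop's construction of proper maps
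\cite{B} and the push-out method of Dixon and Esterle \cite{DE}. The
combination of that method with Stolzenberg's theorem \cite{S} goes
back to Wold \cite{W}.

\section{Polynomial hulls of entire curves}\label{S:hull}

A {\it real structure} on a complex manifold is an antiholomorphic
involution $y\mapsto\bar y$. On $\C^n$ it is the usual conjugation.
Holomorphic maps and vector fields that commute with the real
structures are called {\it real}, and invariant sets are called {\it
symmetric}. Every holomorphic function $h$ is $h_1+ih_2$ with $h_1$
and $h_2$ real, where $2h_1(y)=h(y)+\ovr{h(\bar y)}$. Passing from $h$
to $h_1$ will be called {\it symmetrization}. It shows that real data
on symmetric sets have real solutions in the Oka--Weil theorem and in
Cartan's extension theorem. For these and other standard facts about
Stein manifolds we refer to \cite{Fo}.

We need Stolzenberg's theorem \cite{S}: {\it if $K\sbs\C^n$ is compact
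and polynomially convex, $C$ is a compact smooth curve, and $L$ is the
polynomial hull of $K\cup C$, then $L\sm(K\cup C)$ is empty or a purely
one-dimensional analytic subset of $\C^n\sm(K\cup C)$.} The curves in
the next lemma need not be closed in $\C^n$.

\begin{Lemma}\label{L:hull}
Let $\gm:\C\to\C^n$ be an injective holomorphic immersion, $K\sbs\C^n$
a compact polynomially convex set and $D\sbs\C$ a closed disk. Then
the polynomial hull of $K\cup\gm(D)$ lies in $K\cup\gm(\C)$.
\end{Lemma}

\begin{proof}
This hull $L$ is also the hull of $K\cup\gm(\bd D)$. Let $Z$ be an
irreducible component of the analytic curve $L\sm(K\cup\gm(\bd D))$.
We have to show that $Z\sbs\gm(\C)$. The set $\gm^{-1}(Z)$ is analytic
in an open subset of $\C$, so it is countable or has interior points.

Suppose that it is countable. Take a larger concentric disk $D'$ and
let $L'\supset L$ be the hull of $K\cup\gm(D')$. Let
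$$x\in E=(\ovr Z\cap\gm(\bd D))\sm K.$$
Since $x\notin K\cup\gm(\bd D')$, near $x$ the set $L'$ is a finite
union of analytic branches that meet only at $x$. One of them is a
piece of $\gm$, and it contains the points of $\gm(\bd D)$ near $x$.
As $Z\sm\gm(\C)$ is dense in $Z$, the set $\ovr Z$ lies, near $x$, in
the union of the other branches. So $x$ is isolated in $E$, and
$E=\{e_j\}$ is countable.

Fix $z\in Z$ and a polynomial $P$ with $|P|<1$ on $K$ and $|P(z)|>1$.
Choose $c_j>0$ so small that $v(x)=\sum c_j\log|x-e_j|$ is
plurisubharmonic and finite at $z$. We have $\ovr Z\sm Z\sbs K\cup E$.
The maximum principle on $Z$ gives
$\log|P(z)|+\eps v(z)\le\eps\sup_Lv$ for all $\eps>0$, which is a
contradiction.

Thus $\gm^{-1}(Z)$ has interior points. Let $\nu:R\to Z$ be the
normalization. Let $U$ be the open set of points of $R$ near which
$\nu=\gm\circ\tau$ for a holomorphic function $\tau$. It is not empty,
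and $\tau=\gm^{-1}\circ\nu$ is single-valued on it. Suppose that $r$
is a boundary point of $U$. If $r_j\in U$, $r_j\to r$ and
$\tau(r_j)\to t\in\C$, then the local defining functions of the piece
of $\gm$ near $t$ vanish at $\nu(r_j)$. They then vanish on $\nu$ near
$r$, and $r\in U$, which is false. Hence $\tau\to\infty$ at every
boundary point of $U$. By Rad\'o's theorem $1/\tau$, extended by zero,
is holomorphic near $r$, so $r$ is a pole of $\tau$. But then $\gm$ is
bounded near infinity and is constant. Therefore $U=R$.
\end{proof}

\begin{Corollary}\label{C:nbhd}
If an open set $W\sbs\C^n$ contains the origin and the images of
finitely many real injective holomorphic immersions $\gm_k:\C\to\C^n$,
then so does some symmetric pseudoconvex open subset of $W$.
\end{Corollary}

\begin{proof}
Let $K_0=\{0\}$. Given a symmetric polynomially convex compact set
$K_j\sbs W$, add to it the sets $\gm_k(\{|t|\le j+1\})$ one at a time,
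taking the hull after each addition. By Lemma \ref{L:hull} the result
lies in $W$. Let $K_{j+1}\sbs W$ be a symmetric polynomially convex
compact neighborhood of it. The interiors of the $K_j$ are
pseudoconvex and increase, so their union is pseudoconvex.
\end{proof}

\section{Gluing of orbits}\label{S:glue}

By a {\it model} we mean one of the following real fields on $\C^2$,
taken with the indicated integral curve:
\begin{align}
x'&=-\alpha x-\beta y,& y'&=\beta x-\alpha y,&
\gm(t)&=e^{-\alpha t}(\cos\beta t,\sin\beta t),\label{e:focus}\\
x'&=-\alpha x,& y'&=-m\alpha y+x^m,&
\gm(t)&=(e^{-\alpha t},te^{-m\alpha t}).\label{e:node}
\end{align}
Here $\alpha>0$, $\beta\in\R\sm\{0\}$, and $m\ge1$ is an integer. Both
fields are complete, $\gm(t)\to0$ as $t\to+\infty$, and
$|\gm(t)|\ge e^{-\alpha\re t}$.

These curves are unbounded on all vertical lines. What we use is that
time can be read off from position: there is a continuous function
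$\theta$ on a neighborhood of $\gm(\C)$ with $\theta(\gm(t))=t$. For
(\ref{e:node}) take $\theta=y/x^m$. For (\ref{e:focus}) solve the
equations $\log|x\pm iy|=-\alpha\re t\mp\beta\im t$. No such function
exists for a diagonal linear field with real eigenvalues, whose curves
are periodic or recurrent in imaginary time.

Fix two models $(X_+,\gm^+)$ and $(X_-,\gm^-)$. We combine them into a
field $X$ on a manifold $M$, of dimension $d=2$ or $d=4$, in two ways.
\begin{enumerate}
\item[(I)] $M$ is the disjoint union of two copies of $\C^2$, with
origins $p_+$ and $p_-$. The field is $X_+$ on the first copy and
$-X_-$ on the second. We put $\gm_\pm(t)=\gm^\pm(\pm t)$ in the
respective copies.
\item[(II)] $M=\C^2\times\C^2$, $X=(X_+,-X_-)$ and $p_+=p_-=0$. We put
$\gm_+(t)=(\gm^+(t),0)$ and $\gm_-(t)=(0,\gm^-(-t))$.
\end{enumerate}
Choose real affine embeddings $\Sigma_\pm:\C^{d-1}\to M$ with
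$\Sigma_\pm(0)=\gm_\pm(0)$ that are transversal to $X$ at this point.
Let $\Psi_\pm(t,u)$ be the image of $\Sigma_\pm(u)$ under the flow of
$X$ at time $t$. The maps $\Psi_\pm:\C\times\C^{d-1}\to M$ are real,
carry $\bd/\bd t$ to $X$, and are locally biholomorphic along
$\C\times\{0\}$.

The following lemma supplies the barrier for the gluing.

\begin{Lemma}\label{L:bar}
For every continuous function $\mu$ on $\R$ there is a harmonic
function $\phi$ on $\C$ such that $\phi(\bar t)=\phi(t)$, $\phi=0$ on
the lines $\re t=\pm1$, and $\phi(is)\ge\mu(s)$ for $s\in\R$.
\end{Lemma}

\begin{proof}
Let $M_j=\max_{|s|\le j+1}|\mu(s)|$. Take positive odd multiples
$\kappa_j$ of $\pi/2$ with $M_je^{-\kappa_j}\le2^{-j}$ and put
$$\phi(t)=\re\sum_{j=0}^\infty M_j
\frac{\cos\kappa_jt}{\cosh\kappa_jj}.$$
The $j$-th term has modulus at most $2^{1-j}$ when $|t|\le j-1$, and it
is purely imaginary when $\re t=\pm1$. At $t=is$ all terms are
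nonnegative, and the $j$-th one is at least $M_j$ when $|s|\ge j$.
\end{proof}

\begin{Proposition}\label{P:glue}
In both cases there are a connected Stein manifold $Y$ of dimension $d$
with a real structure, a real vector field $\xi$ on $Y$, and a real
injective integral curve $\Gm:\C\to Y$ of $\xi$ with the following
properties.
\begin{enumerate}
\item A symmetric open subset of $M$, containing $p_\pm$ and the
points $\gm_\pm(t)$ with $\pm\re t>0$, is also an open subset of $Y$.
On it the two real structures agree and $\xi=X$.
\item $\Gm(t)=\gm_\pm(t)$ when $\pm\re t>0$.
\item Near $\Gm(0)$ there are coordinates $(t,u)$ in which
$\xi=\bd/\bd t$ and which are given by $\Psi_\pm$ when $\pm\re t>0$.
\end{enumerate}
\end{Proposition}

\begin{proof}
{\it The tubes.} Let $T=\{(t,u):|u|<\delta(t)\}$, where $\delta$ is
continuous, symmetric, and $0<\delta<1/e$. If $\delta$ is small enough,
then $\Psi_\pm$ map $T$ biholomorphically onto open sets $S_\pm$.
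Indeed, the function $\theta$ lets us require that two points of $T$
with the same image satisfy $|t-t'|<1$, and $\Psi_\pm$ are injective
near each compact part of $\C\times\{0\}$. We may assume that $S_+$
and $S_-$ are disjoint. In case (II) it suffices to keep them in the
two open sets where one factor of $\C^2\times\C^2$ has larger norm
than the other. By the lower bound on $|\gm|$ we may also assume that
the union $B$ of small open balls about $p_\pm$ misses the sets
$\Psi_\pm(T\cap\{\pm\re t\le2\})$.

Put $W=B\cup S_+\cup S_-$. Then
\begin{equation}\label{e:closed}
\Psi_\pm(T\cap\{\pm\re t\le a\})\ \text{ is closed in }W
\text{ for }a\le1,
\end{equation}
since it misses the open sets $B$ and $S_\mp$ and is closed in
$S_\pm$. Corollary \ref{C:nbhd} gives a symmetric pseudoconvex open set
$Y_0\sbs W$ containing $p_\pm$ and $\gm_\pm(\C)$. Let $\rho>2$ be a
smooth strictly plurisubharmonic exhaustion function of $Y_0$.

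{\it The manifold.} Choose a continuous function $\mu(s)\ge|s|$ so
large that $|u|\le e^{-\mu(s)}$ implies
\begin{equation}\label{e:mu}
(is,u)\in T,\qquad\Psi_\pm(is,u)\in Y_0,\qquad
\rho(\Psi_\pm(is,u))<\mu(s).
\end{equation}
Take $\phi$ from Lemma \ref{L:bar} and put $g(t,u)=\log|u|+\phi(t)$.
Let $Y_1$ be obtained from $Y_0$ by removing, for both signs, the
points $\Psi_\pm(t,u)$, $(t,u)\in T$, for which
$$\pm\re t\le0,\qquad\text{or}\qquad
0<\pm\re t\le1\ \text{ and }\ g(t,u)\ge0.$$
By (\ref{e:closed}) the set $Y_1$ is open. Let
$$G=\{(t,u)\in T:\ |\re t|<1,\ g(t,u)<0,\
\Psi_+(t,u)\in Y_0,\ \Psi_-(t,u)\in Y_0\}.$$
By (\ref{e:mu}) this open set contains the whole {\it wall}
$\{\re t=0,\ g<0\}$. Attach $G$ to $Y_1$ by identifying $(t,u)\in G$
with $\Psi_\pm(t,u)$ when $\pm\re t>0$. The resulting manifold $Y$ is
the disjoint union of $Y_1$ and the wall. It is Hausdorff, because
(\ref{e:closed}) with a small $a>0$ separates any point of $Y_1$ from
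the wall. The real structures and the fields $X$ and $\bd/\bd t$ agree
on the overlap. Since $g=-\infty$ when $u=0$, the two half-curves and
the line $\{\re t=0,\ u=0\}$ form an integral curve $\Gm$. Properties
(1)--(3) hold.

{\it The exhaustion.} On the set $\{g<0\}$ the function
$$\psi=\max\{\phi(t),-\log(-g)\}+(\re t)^2+|u|^2$$
is continuous and strictly plurisubharmonic. Define $\sigma$ on $Y$ to
be $\psi$ on the wall, $\max\{\rho,\psi\}$ at the points
$\Psi_\pm(t,u)$ with $0<\pm\re t\le1$, and $\rho$ elsewhere. At points
of $T$ with $\re t=\pm1$ we have $\phi=0$ and $g<-1$, so
$\psi<2<\rho$. On the wall $\psi\ge\phi\ge\mu>\rho\circ\Psi_\pm$ by
(\ref{e:mu}). Hence $\sigma$ is continuous and strictly
plurisubharmonic.

Let $\sigma(y_j)\le c$. We look for a subsequence that converges in
$Y$. Note that $\psi\le c$ implies $g\le-e^{-c}$. If infinitely many
$y_j$ lie on the wall, then $|\im t|\le\phi\le c$ at these points, and
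they accumulate on the wall. Otherwise we may assume that $y_j\in Y_1$,
and, as $\rho(y_j)\le c$, that $y_j\to y$ in $Y_0$. If $y\notin Y_1$,
then $y=\Psi_\pm(t,u)$ with $0\le\pm\re t<1$. In this case
$\psi(y_j)\le c$ for large $j$, so $g(t,u)<0$. Since $y$ was removed,
$\re t=0$, and $y_j$ converges in $Y$ to the point $(t,u)$ of the wall.

Thus $\sigma$ is an exhaustion function. A complex manifold with a
continuous strictly plurisubharmonic exhaustion function is Stein
\cite{N}. It remains to replace $Y$ by the component containing $\Gm$.
\end{proof}

\section{Real maps of Stein surfaces}\label{S:real}

In this section $Y$ is a connected Stein surface with a real structure.
Splitting each component $h$ of a proper embedding as $h_1+ih_2$, we
get a real proper embedding $F$ of $Y$ into a Euclidean space. We write
$\|\cdot\|$ for the maximum norm.

General position arguments work with real parameters for the following
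reason. Stratification by rank shows that the critical values of a
holomorphic map from a complex manifold to $\C^k$ lie in countably many
complex submanifolds of positive codimension. Such submanifolds meet
$\R^k$ in null sets. In particular, the image of a manifold of
dimension less than $k$ meets $\R^k$ in a null set.

\begin{Lemma}\label{L:gp}
Let $Z$ be a complex manifold of dimension $n$ and let
$s:Z\times\C^k\to\C^l$ be holomorphic. Suppose that $s(z,\cdot)$ is an
affine surjection for each $z$. Then for almost all $a\in\R^k$ the
zero set of $s(\cdot,a)$ is empty if $n<l$ and discrete if $n=l$.
\end{Lemma}

\begin{proof}
The zero set of $s$ is a manifold of dimension $n+k-l$. Take for $a$ a
regular value of its projection to $\C^k$.
\end{proof}

The next two lemmas are Bishop's construction \cite{B}. We go through
it because we need real functions and a prescribed growth.

\begin{Lemma}\label{L:poly}
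For every symmetric compact set $K\sbs Y$ there are a symmetric open
set $\Pi$, $K\sbs\Pi\Subset Y$, and a real map $P:Y\to\C^2$ such that
$\|P\|<1$ on $K$ and $\|P\|>1$ on $\bd\Pi$.
\end{Lemma}

\begin{proof}
A multiple $f=(f_1,\dots,f_n)$ of $F$ has these properties, except for
the number of components, with $\Pi=\{\|f\|<2\}$. So it suffices to
lower $n$ by one when $n\ge3$.

The inequalities survive small perturbations, so we may assume that
$f_n\not\equiv0$. We may also assume that $q=(f_1/f_n,f_2/f_n)$ has
discrete fibers on $\{f_n\ne0\}$. To see this, replace $f_j$ by
$f_j+f_nh_j$, $j=1,2$, where $h_j$ are small real cubic polynomials in
$F$. In a chart, the $3$-jets of graphs of one coordinate over the
other form a manifold of dimension $5$. The vanishing of the first
three derivatives of $q+(h_1,h_2)$ along such a graph imposes $6$
independent affine conditions on $(h_1,h_2)$. By Lemma \ref{L:gp}, for
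almost all choices no fiber contains a curve.

Fix $1<a<b<c<\min_{\bd\Pi}\|f\|$ and let
$$S_k=\{y\in\ovr\Pi:\ |f_j^k-f_n^k|\le a^k\ \text{ for all }j<n\}.$$
For large $k$ we have $K\sbs S_k$, and $|f_n|>c$ on $S_k\cap\bd\Pi$.
Suppose that for infinitely many $k$ a component of $S_k$ meets both
$K$ and $\bd\Pi$. Then it contains a continuum $C_k\sbs\{|f_n|\ge b\}$
joining $\{|f_n|=b\}$ to $\bd\Pi$. On $C_k$ we have
$|(f_j/f_n)^k-1|\le(a/b)^k$, so the diameter of $q(C_k)$ tends to $0$.
A Hausdorff limit of the $C_k$ is a continuum that has more than one
point and lies in a fiber of $q$. This is impossible.

Hence for a large $k$ the set $S_k$ splits into two disjoint compact
sets, one containing $K$ and the other containing $S_k\cap\bd\Pi$. So
$K$ has an open neighborhood $\Pi'\Subset\Pi$ whose boundary misses
$S_k$. Intersecting $\Pi'$ with its conjugate we make it symmetric. The
functions $a^{-k}(f_j^k-f_n^k)$, $j<n$, and the set $\Pi'$ have the
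required properties.
\end{proof}

\begin{Lemma}\label{L:proper}
For every continuous function $\mu$ on $Y$ there is a real map
$H':Y\to\C^3$ with $\|H'\|\ge\mu$ outside a compact set.
\end{Lemma}

\begin{proof}
Choose sets $K_n=\{\|F\|\le R_n\}$, $R_n\to\infty$, and the
corresponding $\Pi_n$ and $P_n$ from Lemma \ref{L:poly} so that
$\ovr\Pi_n\sbs K_{n+1}$. Take an increasing sequence $m_n\to\infty$
with $m_n\ge\mu$ on $\Pi_{n+1}$. Let $P=\sum_nP_n^{k_n}$, where powers
are taken componentwise. We choose the $k_n$ successively so that the
$n$-th term has norm less than $2^{-n}$ on $K_n$, while on $\bd\Pi_n$
its norm exceeds that of the sum of the previous terms by more than
$m_n+1$. Then $\|P\|>m_n$ on $\bd\Pi_n$.

It follows that the symmetric sets
$$A_n=\ovr\Pi_n\cap\{\|P\|\le m_n\},\qquad
G_n=(\ovr\Pi_{n+1}\sm\Pi_n)\cap\{\|P\|\le m_n\}$$
are disjoint, and that they are open and closed in the holomorphically
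convex compact set $K_{n+2}\cap\{\|P\|\le m_n\}$. The Oka--Weil theorem
gives real functions $h_n$ with $|h_n|<2^{-n}$ on $A_n$ and
$|h_n|>m_n+1+|\sum_{j<n}h_j|$ on $G_n$. The interiors of the $A_n$
exhaust $Y$, and $G_n\sbs A_j$ for $j>n$. So $h=\sum h_n$ is
holomorphic and $|h|>m_n$ on $G_n$. Thus $H'=(P,h)$ satisfies
$\|H'\|\ge m_n\ge\mu$ on $\Pi_{n+1}\sm\Pi_n$.
\end{proof}

From now on $\pi:\C^4\to\C^3$ is the projection to the first three
coordinates.

\begin{Proposition}\label{P:imm}
Let $p_+\ne p_-$ be real points of $Y$ and let
$\Gm:\C\to Y\sm\{p_+,p_-\}$ be holomorphic. There is a real immersion
$H:Y\to\C^4$ such that:
\begin{enumerate}
\item $\pi\circ H$ is proper;
\item $H^{-1}(0)=\{p_+,p_-\}$, and the two branches of $H(Y)$ at $0$
are transversal;
\item the set $E$ of nonzero points with more than one preimage misses
$H(\Gm(\C))$, and $E\cap\pi^{-1}(\Delta)$ is finite for every compact
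$\Delta\sbs\C^3$.
\end{enumerate}
\end{Proposition}

\begin{proof}
Take $H'$ from Lemma \ref{L:proper} with $\mu=(1+\|F\|)^4$. Consider
the maps $H=(H',0)+Q\circ F$, where $Q$ is a polynomial map of degree
at most $3$ subject to $H(p_\pm)=0$. They form an affine space defined
over $\R$, and all of them satisfy (1).

Cubic polynomials can prescribe the values at four points, or the
values at two points and the $1$-jet at a third, or the $1$-jets at two
points. By the last of these facts, for almost all real $Q$ the images
of $dH(p_+)$ and $dH(p_-)$ span $\C^4$. By the first two, Lemma
\ref{L:gp} with $l=4$ applies to the following equations, in which
$y,y'\notin\{p_+,p_-\}$:
\begin{itemize}
\item $H(y)=0$, where $n=2$;
\item $dH(y)v=0$ for a tangent direction $v$ at $y$, where $n=3$;
\item $H(\Gm(t))=H(y)$ with $y\ne\Gm(t)$, where $n=3$;
\item $H(y)=H(y')$ with $y\ne y'$, where $n=4$.
\end{itemize}
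For almost all real $Q$ the first three equations have no solutions and
the last has a discrete set of them. Since $H$ is then an immersion
satisfying (2), these solutions do not accumulate anywhere in
$Y\times Y$. Now (3) follows from (1).
\end{proof}

\section{Fatou--Bieberbach domains}\label{S:fb}

A vector field on $Y$ need not descend to the double points of $H$. We
shall discard them by passing to a smaller copy of $\C^4$. Let $B(r)$
be the closed ball of radius $r$ about the origin in $\C^4$ and let
$D_n=\{|t|\le n\}$.

\begin{Lemma}\label{L:move}
Let $c:\C\to\C^4$ be a real injective immersion and let $E_0$ be a
finite symmetric set disjoint from $B(r)\cup c(\C)$. For all $n$ and
$R$ there is a real automorphism of $\C^4$ that moves $E_0$ out of
$B(R)$ and is as close to the identity as we wish on $B(r)\cup c(D_n)$.
\end{Lemma}

\begin{proof}
Choose $r'>r$ so that $B(r')$ misses $E_0$, and let $p\in E_0$. For a
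real unit vector $v$ let $\pi_v$ be the orthogonal projection onto
$v^\perp\cong\C^3$. If $v$ is close to a vector orthogonal to $\re p$
and $\im p$, then $\pi_v(p)\notin\pi_v(B(r'))$. For almost all $v$ the
map $\pi_v\circ c$ is an injective immersion that omits $\pi_v(p)$, and
$\pi_v$ is injective on $E_0$. Indeed, the exceptional directions are
those of $c(t)-c(s)$, $c'(t)$, $c(t)-p$ and finitely many others, and
they are covered by images in $\mathbb P^3$ of manifolds of dimension
at most two.

Fix such a $v$. By Lemma \ref{L:hull} the polynomial hull $L$ of
$\pi_v(B(r')\cup c(D_n))$ contains neither $\pi_v(p)$ nor
$\pi_v(\bar p)$. So there is a real polynomial $h$ that is arbitrarily
small on $L$, takes a prescribed large real value at these points, and
vanishes at the projections of the other points of $E_0$. The real
shear $x\mapsto x+h(\pi_vx)v$ moves $p$ and $\bar p$ out of $B(R)$,
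fixes the rest of $E_0$, and is close to the identity on
$B(r')\cup c(D_n)$.

Replace $c$ and $E_0$ by their images and repeat this step for each
point that has not been moved yet. Such points still lie outside $B(r')$
and off the curve. If the errors are small, the successive images of
$B(r)$ stay in $B(r')$, and the composition of the shears is the
required automorphism.
\end{proof}

\begin{Proposition}\label{P:fb}
Let $c:\C\to\C^4$ be a real injective immersion. Let $E$ be a symmetric
set, disjoint from $c(\C)\cup\{0\}$, such that $E\cap\pi^{-1}(\Delta)$
is finite for every compact $\Delta\sbs\C^3$. Then there are a
symmetric domain $\Omega\sbs\C^4\sm E$ containing $c(\C)\cup\{0\}$ and
a real biholomorphism $\Phi:\Omega\to\C^4$.
\end{Proposition}

\begin{proof}
We construct real automorphisms $\Theta_n$ and radii $r_n$ such that
$\Theta_n(E)$ misses $B(r_n)$, $r_{n+1}\ge r_n+2$, and on the set
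$L_n=\Theta_n^{-1}(B(r_n))\cup c(D_n)$
\begin{equation}\label{e:push}
|\Theta_{n+1}-\Theta_n|<2^{-n},\qquad|\Theta_{n+1}|<r_{n+1}.
\end{equation}
We start with the identity and a small $r_1$.

Given $\Theta_n$ and $r_n$, choose $r_{n+1}\ge r_n+2$ with
$\Theta_n(L_n)\sbs B(r_{n+1}-1)$. Take a closed ball $\Delta\sbs\C^3$
about the origin containing $\pi(L_n)$ and put
$E_0=E\cap\pi^{-1}(\Delta)$. Apply Lemma \ref{L:move} to
$\Theta_n\circ c$, $\Theta_n(E_0)$ and $B(r_n)$, and compose the result
with $\Theta_n$. We get a real automorphism $\Theta$, close to
$\Theta_n$ on $L_n$, such that the compact set
$Q=\Theta^{-1}(B(r_{n+1}))$ misses $E_0$.

The set $E_1=E\cap\pi^{-1}(\pi(Q)\sm\Delta)$ is finite and symmetric.
Take a real polynomial $h$ on $\C^3$ that is small on $\Delta$, zero on
$\pi(E_0)$ and large on $\pi(E_1)$. The shear
$\chi(x)=x+(0,0,0,h(\pi x))$ fixes $E_0$ and moves $E_1$ off $Q$. All
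other points of $E$ project outside $\pi(Q)$. So $\chi(E)$ misses $Q$,
and $\Theta_{n+1}=\Theta\circ\chi$ has the required properties.

Let $\Omega_n$ be the interior of $\Theta_n^{-1}(B(r_n))$. By
(\ref{e:push}) these domains increase, and their union $\Omega$
contains $c(\C)\cup\{0\}$. It misses $E$. The maps $\Theta_n$ converge
on $\Omega$ to a real map $\Phi$, and $\Phi\circ\Theta_n^{-1}$ is
within $2^{1-n}$ of the identity on $B(r_n)$. For large $n$ the Cauchy
estimates show that this map is injective on
$B(r_n-1)\supset\Theta_n(\Omega_{n-1})$ and that its image contains
$B(r_n-2)$. Hence $\Phi$ is a biholomorphism onto $\C^4$.
\end{proof}

\section{Entire homoclinic orbits}\label{S:main}

An {\it entire homoclinic orbit} of a real entire field $f$ on $\C^N$
with $f(0)=0$ is a nonconstant real entire map $\Gm:\C\to\C^N$ such
that $\Gm'=f(\Gm)$ and $\Gm(t)\to0$ as $t\to\pm\infty$ along the real
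axis.

Call a real $2\times2$ matrix {\it admissible} if its eigenvalues have
negative real parts and one of the following holds: they are not real;
the matrix is not diagonalizable; one eigenvalue is $m$ times the
other for an integer $m\ge2$. Up to real similarity these are exactly
the linear parts of the models (\ref{e:focus}) and (\ref{e:node}).

\begin{Theorem}\label{T:main}
Let $A$ be a real $N\times N$ matrix. Suppose that $A$ has invariant
planes $V_+,V_-\sbs\R^N$ such that $A|_{V_+}$ and $-A|_{V_-}$ are
admissible. Then there is a real entire vector field $f$ on $\C^N$ with
$f(0)=0$ and $f'(0)=A$ that has an entire homoclinic orbit. In
particular, for every $N\ge4$ there are entire orbits homoclinic to a
hyperbolic equilibrium.
\end{Theorem}

\begin{proof}
Let $N=4$. Choose models whose linear parts are similar to $A|_{V_+}$
and $-A|_{V_-}$. Take $Y$, $\xi$ and $\Gm$ from case (I) of Proposition
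\ref{P:glue}, and then $H$ and $E$ from Proposition \ref{P:imm}. The
curve $c=H\circ\Gm$ is a real injective immersion that misses $E$.
Proposition \ref{P:fb} gives $\Omega$ and $\Phi$.

The set $V=H(Y)\cap\Omega$ is a closed symmetric analytic subset of
$\Omega$. It is smooth except at $0$, where it consists of two
transversal branches. The field $\xi$ defines a real map
$w=H_*\xi:V\to\C^4$ with $w(0)=0$. This map is locally the restriction
of a holomorphic map. At smooth points this is clear. At $0$ take
coordinates $(a,b)\in\C^2\times\C^2$ in which $V=\{a=0\}\cup\{b=0\}$.
Then $w(a,0)+w(0,b)$ is an extension.

Since $\Omega$ is Stein, Cartan's theorem and symmetrization extend $w$
to a real vector field on $\Omega$. It has $c$ as an integral curve,
and $c(t)\to H(p_\pm)=0$ as $t\to\pm\infty$. Its linear part at $0$
preserves the tangent planes of the two branches and acts on them as
the linear parts of $X_+$ and $-X_-$. So it is similar to $A$ over
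$\R$. Transporting the field by $\Phi$ and making a real affine change
of coordinates, we obtain $f$.

If $N>4$, choose real coordinates $(x,y)$ in which
$V_+\oplus V_-=\{y=0\}$. Then $A(x,y)=(A_1x+A_2y,A_3y)$. Let $f_1$ be
the field just constructed for $A_1$ and put
$f(x,y)=(f_1(x)+A_2y,A_3y)$.
\end{proof}

In these examples the stable and the unstable manifolds share a
surface. The estimates of \cite{FS} concern {\it nondegenerate}
homoclinic orbits, for which the only solutions of $w'=f'(\Gm)w$
bounded on $\R$ are the multiples of $\Gm'$. Case (II) provides such
orbits. We make no attempt to lower the dimension.

\begin{Theorem}\label{T:nd}
There is a real entire vector field on $\C^{18}$ with a nondegenerate
entire orbit homoclinic to a hyperbolic equilibrium.
\end{Theorem}

\begin{proof}
In case (II) choose $\Sigma_+$ to map the $u_1$-axis into
$\C^2\times\{0\}$ and $\Sigma_-$ to map the $u_2$-axis into
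$\{0\}\times\C^2$. Let $Y$, $\xi$ and $\Gm$ be given by Proposition
\ref{P:glue}. A solution of the variational equation of $\xi$ along
$\Gm$ is a constant vector in the coordinates $(t,u)$. If it is bounded
as $t\to+\infty$, it is tangent to $\C^2\times\{0\}$, so it is a
combination of $\bd/\bd t$ and $\bd/\bd u_1$. If it is bounded as
$t\to-\infty$, it is a combination of $\bd/\bd t$ and $\bd/\bd u_2$.
Thus $\Gm$ is nondegenerate within $Y$.

The four-dimensional Stein manifold $Y$ embeds properly in $\C^9$.
Splitting the components, we get a real proper embedding in $\C^{18}$,
and we may assume that $p_\pm=0$. Extend $\xi$ to a real entire field
$f_0$. By Cartan's theorem there are real entire functions
$h_1,\dots,h_{14}$ that vanish on $Y$ and have independent
differentials at $0$. Choose real vectors $v_j$ with
$dh_i(0)v_j=\delta_{ij}$ and put $f=f_0-\lambda\sum h_jv_j$. This field
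also extends $\xi$. For large $\lambda>0$ all eigenvalues of $f'(0)$ on
$\C^{18}/T_0Y$ have negative real parts, so the equilibrium is
hyperbolic.

Let $w$ be a bounded solution of $w'=f'(\Gm)w$. Its class in the normal
bundle of $Y$ solves a linear equation whose matrix, in the frame given
by the $dh_j$, tends to a stable matrix as $t\to-\infty$. Nonzero
solutions of such an equation are unbounded in backward time. Hence $w$
is tangent to $Y$ and is a multiple of $\Gm'$.
\end{proof}

\section{Two obstructions}\label{S:obs}

Let $\Gm$ be an entire homoclinic orbit of a real entire field on
$\C^N$ for which $0$ is a hyperbolic equilibrium. The first obstruction
shows that the dimension in Theorem \ref{T:main} is optimal. Its proof
is the periodicity argument used in \cite{FSt} for one-dimensional
unstable manifolds.

\begin{Proposition}\label{P:per}
The orbit $\Gm$ has no imaginary period. Consequently, the stable and
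the unstable manifolds have dimensions at least two, and $N\ge4$.
\end{Proposition}

\begin{proof}
Suppose that $\Gm(t+ia)=\Gm(t)$, $a>0$. The point $\Gm(s+i\tau)$ is the
image of $\Gm(s)$ under the flow at time $i\tau$. By continuous
dependence on initial data it tends to $0$ as $s\to\pm\infty$,
uniformly for $0\le\tau\le a$. So $\Gm$ is bounded, and hence constant.

If the stable manifold is one-dimensional, then the field on it is
linearizable, with an eigenvalue $-\mu<0$. Then $\Gm$ is a holomorphic
function of $e^{-\mu t}$ for large $\re t$ and has the period
$2\pi i/\mu$. The unstable manifold is treated in the same way.
\end{proof}

The second obstruction is the rigid side of the dichotomy of
\cite{KPS}. We combine the maximum principle on a half-plane with the
recurrence argument of \cite{F}. No assumption on resonances is made.

\begin{Proposition}\label{P:half}
The orbit $\Gm$ is unbounded on $\{|\re t|\ge a\}$ for every $a$.
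\end{Proposition}

\begin{proof}
Suppose that it is bounded there. For a small $\eps>0$ the function
$e^{\eps t}\Gm(t)$ is bounded on the ray $t\ge a$ and on the line
$\re t=a$. By the Phragm\'en--Lindel\"of principle in the two
quadrants, it is bounded on $\{\re t\ge a\}$ (compare \cite[Lemma
3.1]{KPS}). Increasing $a$, we may assume that $\Gm$ maps this
half-plane into a small ball and, by the identity theorem, into the
local stable manifold.

By the Poincar\'e--Dulac theorem \cite[Section 5]{IY} this manifold has
holomorphic coordinates in which the field is polynomial and
triangular. In them $\Gm$ is a finite sum $\sum q_j(t)e^{-\mu_jt}$ with
distinct $\mu_j$ and nonzero polynomials $q_j$. Such a sum is bounded
on a vertical line only if all $\mu_j$ are real and all $q_j$ are
constant. So there are $\tau_n\to+\infty$ with
$\Gm(a+i\tau_n)\to\Gm(a)$.

By continuous dependence $\Gm(s+i\tau_n)\to\Gm(s)$ uniformly for
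$-a\le s\le a$. As $\Gm$ is real, it is bounded, uniformly in $n$, on
the boundaries of the rectangles
$\{|\re t|\le a,\ |\im t|\le\tau_n\}$. Hence $\Gm$ is bounded on $\C$
and is constant.
\end{proof}

{\bf Remark.} Let $N=4$. By Proposition \ref{P:per} the stable part of
$A=f'(0)$ and the negative of its unstable part are $2\times2$
matrices. If both are admissible, Theorem \ref{T:main} gives an entire
homoclinic orbit. A block that is not admissible is real,
diagonalizable and nonresonant, so the field on its invariant manifold
is linearizable. Thus Proposition \ref{P:half} excludes two such
blocks, as was known from \cite{F}, and Proposition \ref{P:per}
excludes one such block if the ratio of its eigenvalues is rational.
The only hyperbolic linear parts that we leave undecided in $\C^4$ have
one admissible block and one block with an irrational ratio of real
eigenvalues. We also do not know whether $f$ can be a polynomial.

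\end{document}
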